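\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathscr D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\dom}{\operatorname{dom}}

\title[Normalized Dirac bound states by duality]{A Short Dual Proof of the
Multiplicity and Nonrelativistic Limit of Normalized Dirac Bound States on
Noncompact Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

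\noindent{\bf Abstract.}
We give a short proof of the results of Chen and Guo on a Dirac equation with
a localized power nonlinearity on a noncompact metric graph. For $2<p<6$ there
are as many normalized bound states as desired once the coupling constant and
the speed of light are large, and these converge to Schr\"odinger bound states
in the nonrelativistic limit. A Legendre transform over the unit ball of $L^2$
removes both the constraint and the strong indefiniteness, so that the
symmetric mountain pass theorem applies directly. One argument covers the
mass-subcritical, critical and supercritical exponents, with explicit
thresholds.

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{dirac}
\begin{cases}
\D_cu-\omega u=a\chi_\K|u|^{p-2}u,\\[1mm]
\displaystyle\int_\G|u|^2\,dx=1,
\end{cases}
\end{equation}
whose unknowns are a spinor $u:\G\to\C^2$ and a frequency $\omega\in\R$. The
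exponent $p\in(2,6)$ and the coupling constant $a>0$ are given. The metric
graph $\G$ is made of finitely many intervals $[0,\ell_e]$ and half-lines,
joined at vertices. The bounded edges form the compact core $\K$, and the
indicator function $\chi_\K$ confines the nonlinearity to them.

The nonrelativistic model for \eqref{dirac} is the Schr\"odinger problem
\begin{equation}\label{nls}
-\frac1{2m}f''+\nu f=a\chi_\K|f|^{p-2}f,\qquad \int_\G|f|^2\,dx=1,
\end{equation}
with Kirchhoff vertex conditions. Serra and Tentarelli \cite{ST} showed by
genus theory that it has any prescribed number of solutions when $a$ is large.

The Dirac operator with mass $m>0$ and speed of light $c>0$ is given on each
edge by
\[
\D_c\binom fg=\binom{-icg'+mc^2f}{-icf'-mc^2g},
\]
and it carries the Kirchhoff-type vertex conditions recalled in
Section~\ref{sec:prelim}. Bound states of fixed frequency and their limit as
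$c\to\infty$ were studied by Borrelli, Carlone and Tentarelli \cite{BCT}.
He and Ji obtained the first solutions of \eqref{dirac} in \cite{HJ1}. In
\cite{HJ2} they found, for $a=1$ and large $c$, a solution converging along
subsequences to a solution of \eqref{nls}; for $p\ge4$ they assume a lower
bound on $m$. Multiplicity, together with the nonrelativistic limit, is due to
Chen and Guo \cite{CG}. For normalized solutions in Euclidean space see, for
example, \cite{CDGW,CZN,DYZ,WC}.

The main obstacle is that the energy is strongly indefinite. In
\cite{CG,HJ1,HJ2} it is first maximized along the negative spectral subspace of
$\D_c$, and critical points are then sought for the reduced functional. Above
the mass-critical exponent $p=4$, the reduction of \cite{CG} is only local. It
has to be supplemented by a cutoff and by a Gagliardo--Nirenberg inequality
adapted to $|\D_c|-mc^2$, and the minimax levels must then be compared with
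those of \cite{ST}. Our purpose is to prove the two main theorems of \cite{CG}
without any of these steps.

From now on $\G$ is connected and has at least one half-line and at least one
bounded edge. We fix a shortest bounded edge $e_0$, call its length $\ell$, and
put
\begin{equation}\label{ak}
\delta_k:=\frac{k^2\pi^2}{m\ell^2},\qquad
a_k:=p\,\ell^{\frac{p-2}2}\delta_k,\qquad k\in\N.
\end{equation}

\begin{theorem}\label{thm:mult}
Let $m>0$, $p\in(2,6)$ and $k\in\N$. If $a\ge a_k$ and $c\ge c(a)$, where
$c(a)$ is given by \eqref{constants}, then \eqref{dirac} has at least $k$
distinct pairs of solutions
\[
(\pm u_{c,j},\omega_{c,j})\in\dom(\D_c)\times(0,mc^2),\qquad j=1,\dots,k.
\]
In particular $u_{c,j}\in H^1(\G,\C^2)\subset H^{1/2}(\G,\C^2)$. Moreover, no
two of the $u_{c,j}$ differ by a constant phase factor.
\end{theorem}

\begin{remark}
Negative couplings are also covered, with $|a|$ in place of $a$ and with
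frequencies in $(-mc^2,0)$. In Section~\ref{sec:mult} one replaces
$(\D_c,\omega)$ by $(-\D_c,-\omega)$ and the test spinors $(\varphi,0)^T$ by
$(0,i\varphi)^T$. All the estimates stay the same.
\end{remark}

The second theorem describes the solutions $u_{c,j}=(f_{c,j},g_{c,j})^T$
constructed in the proof of the first.

\begin{theorem}\label{thm:limit}
Fix $k\in\N$, $a\ge a_k$ and $1\le j\le k$. Then
$\|g_{c,j}\|_{H^1}=\mathcal O(1/c)$ as $c\to\infty$. Every sequence of values
$c\to\infty$ has a subsequence along which
\[
mc^2-\omega_{c,j}\to\nu_j>0,\qquad \|f_{c,j}-f_{\infty,j}\|_{H^1}\to0,
\]
where $(f_{\infty,j},\nu_j)$ solves \eqref{nls} with Kirchhoff vertex
conditions.
\end{theorem}

To prove these theorems, we cap the potential $a|u|^{p-2}$ at a height
$\Lambda$ independent of $c$. The nonlinear part of the energy becomes a convex
$C^1$ functional $\Phi$ on $L^2$, and we study
\[
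\J_c(w)=\max_{\|u\|_{L^2}\le1}
\Big\{(w,u)_{L^2}-\tfrac12\|u\|_{L^2}^2-\Phi(u)\Big\}
-\tfrac12(\D_c^{-1}w,w)_{L^2}
\]
with no constraint on $w$. Since $\D_c^{-1}$ has norm at most $1/(mc^2)$, this
functional has the ordinary mountain pass geometry. At a nonzero critical point
the spectral gap forces the maximizer $u$ onto the unit sphere, and the
multiplier of the ball supplies the frequency. At the levels that we use, one
inequality then shows that the cap is never exceeded. Apart from textbook
facts, we quote only the self-adjointness of $\D_c$ and the symmetric mountain
pass theorem. Spectral projections, fractional Sobolev spaces and the existence
theory for \eqref{nls} are not needed.

The ingredients have the following origins. The duality is that of Clarke and
Ekeland \cite{CE} and Toland \cite{To}. It was applied to linear eigenvalue
problems by Auchmuty \cite{Au}, and to Dirac equations without a mass
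constraint by Isobe \cite{Is}. Relaxing the sphere to the ball, and excluding
interior solutions afterwards, goes back to the penalization method of Buffoni,
Esteban and S\'er\'e \cite{BES}, which is combined with a reduction there and
in \cite{DYZ,HJ1}. A convex truncation removed by an $L^\infty$ bound is used
in \cite{WC}. Our level estimate is a $k$-dimensional dual version of the test
with a sine function on one edge in \cite{HJ2}. The $H^1$ estimates and the
elimination of the lower component follow \cite[Section~5]{CG}. Our
contribution is to dualize the constraint and the truncated nonlinearity
together, which makes the reduction unnecessary.

Section~\ref{sec:prelim} collects the facts we need about $\D_c$ and states the
critical point theorem. Theorem~\ref{thm:mult} is proved in
Section~\ref{sec:mult}, and Theorem~\ref{thm:limit} in Section~\ref{sec:limit}.

\section{Preliminary results}\label{sec:prelim}

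We write $\|\cdot\|$ for the $L^2$ norm on $\G$ and
$(u,v)=\Re\int_\G u\cdot\overline v\,dx$. The space $H^1(\G)$ is the direct sum
of the $H^1$ spaces of the edges. Let $H^1_{\mathrm K}(\G)$ consist of its
elements that are continuous at the vertices. Let $H^1_{\mathrm D}(\G)$ consist
of those $g$ for which, at each vertex, the values $g_e(0)$ on the edges
starting there and the values $-g_e(\ell_e)$ on the edges ending there add up
to zero. The vertex terms then cancel in an integration by parts:
\begin{equation}\label{parts}
\int_\G f'\,\overline g\,dx=-\int_\G f\,\overline{g'}\,dx,
\qquad f\in H^1_{\mathrm K}(\G),\ g\in H^1_{\mathrm D}(\G).
\end{equation}
The operator $\D_c$ is self-adjoint in $L^2(\G,\C^2)$ on
$\dom(\D_c)=H^1_{\mathrm K}(\G)\oplus H^1_{\mathrm D}(\G)$, see \cite{BCT}.

We work in the real Hilbert space
\[
X:=\{(f,g)^T\in L^2(\G,\C^2):\ f\text{ is real and }g\text{ is purely
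imaginary}\}.
\]
This choice fixes the phase: if $u\neq0$ and $e^{i\theta}u$ both lie in $X$,
then $e^{i\theta}=\pm1$.

\begin{lemma}\label{lem:linear}
Every $u\in\dom(\D_c)$ satisfies
\begin{align}
\|\D_cu\|^2&=m^2c^4\|u\|^2+c^2\|u'\|^2,\label{square}\\
\|u\|_{L^\infty}^2&\le\ell^{-1}\|u\|^2+2\|u\|\,\|u'\|.\label{sup}
\end{align}
For $\omega\in(-mc^2,mc^2)$, the resolvent $(\D_c-\omega)^{-1}$ is a bounded
symmetric operator on $X$. The norm of $\D_c^{-1}$ is at most $1/(mc^2)$.
\end{lemma}

\begin{proof}
Let $u=(f,g)^T$ and $z=\int_\G f'\overline g\,dx$. By \eqref{parts}, the mixed
terms in $\|\D_cu\|^2$ add up to $2mc^3\Re(iz+i\overline z)=0$, which gives
\eqref{square}. Each point $x$ of an edge lies in a subinterval $I$ of that
edge of length $\ell$. Averaging $|u(x)|^2\le|u(y)|^2+2\int_I|u||u'|$ over
$y\in I$ gives \eqref{sup}.

By \eqref{square} and self-adjointness, $\D_c$ has no spectrum in
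$(-mc^2,mc^2)$, and $\D_c^{-1}$ has the stated bound. The resolvents preserve
$X$, because $X$ is the fixed space of the map
$(f,g)^T\mapsto(\overline f,-\overline g)^T$, which commutes with $\D_c$.
\end{proof}

A functional $J\in C^1(X,\R)$ satisfies the Palais--Smale condition at level
$d$ if every sequence with $J(w_n)\to d$ and $\nabla J(w_n)\to0$ has a
convergent subsequence. We use the symmetric mountain pass theorem of
Ambrosetti and Rabinowitz \cite{AR} in the following form, which is a special
case of \cite[Theorem~2.4]{BBF}; see also \cite{CFS}.

\begin{theorem}\label{thm:smp}
Let $J$ be an even $C^1$ functional on a real Hilbert space, with $J(0)=0$, and
let $\beta>0$. Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $J$ satisfies the Palais--Smale condition at every level in $(0,\beta)$;
\item $\inf_{\|w\|=1}J(w)>0$;
\item there is a subspace $W$ of dimension $k$ such that $\sup_WJ<\beta$ and
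$J(w)\to-\infty$ as $\|w\|\to\infty$ in $W$.
\end{enumerate}
Then $J$ has at least $k$ distinct pairs $\pm w$ of critical points with
$0<J(w)\le\sup_WJ$.
\end{theorem}

\section{The Mass-Subcritical, Critical and Supercritical Cases}
\label{sec:mult}

Let $2<p<6$ and $a>0$, and set
\begin{equation}\label{constants}
M:=\max\Big\{\frac2\ell,\ (48ma)^{\frac2{6-p}}\Big\},\qquad
\Lambda:=aM^{\frac{p-2}2},\qquad
c(a):=\sqrt{\frac{\Lambda+2}m}.
\end{equation}
We assume throughout that $c\ge c(a)$. Since $\ell^{-1}\le M/2$ and
$48m\Lambda\le M^2$, we have
\begin{equation}\label{choice}
\ell^{-1}+2\sqrt{3m\Lambda}\le M,\qquad mc^2\ge\Lambda+2.
\end{equation}
This is the only place where $p<6$ is used.

For $s\ge0$ and $u\in X$ define
\[
F(s):=a\int_0^s\min\{t,M\}^{\frac{p-2}2}\,dt,\qquad
\Phi(u):=\frac12\int_\K F(|u|^2)\,dx,\qquad
N(u):=\chi_\K F'(|u|^2)u.
\]
The function $F$ is convex, with $F(0)=0$ and $0\le F'\le\Lambda$, and the map
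$z\mapsto F'(|z|^2)z$ is Lipschitz on $\C^2$. Hence $\Phi$ is convex and $C^1$
on $X$, its gradient is $N:X\to X$, and
\begin{equation}\label{N}
0\le2\Phi(u)\le(N(u),u),\qquad \|N(u)\|\le\Lambda\|u\|,\qquad
\|N(u)-N(v)\|\le C\|u-v\|_{L^2(\K)}.
\end{equation}
Let $B$ be the closed unit ball of $X$. For $w\in X$ put
\begin{equation}\label{dual}
\Psi(w):=\max_{u\in B}\Big\{(w,u)-\frac12\|u\|^2-\Phi(u)\Big\},\qquad
\J_c(w):=\Psi(w)-\frac12(\D_c^{-1}w,w).
\end{equation}
The expression in braces is continuous and strictly concave in $u$, and $B$ is
weakly compact. So the maximum is attained at exactly one point $U(w)$. Clearly
$\J_c$ is even and $\J_c(0)=0$. The next lemma is standard convex analysis
(compare \cite{Mo}), and we include its proof.

\begin{lemma}\label{lem:dual}
The functional $\J_c$ is $C^1$ on $X$, and
$\nabla\J_c(w)=U(w)-\D_c^{-1}w$. For each $w\in X$ there is
$\omega=\omega(w)\ge1$ such that $u=U(w)$ satisfies
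\begin{equation}\label{multiplier}
w=\omega u+N(u),\qquad \|u\|=1\ \text{ if }\omega>1.
\end{equation}
Moreover,
\begin{equation}\label{level}
\omega-1\le2\J_c(w)-(\nabla\J_c(w),w).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=w-u-N(u)$. Since $u$ is the maximizer,
\begin{equation}\label{vi}
(\xi,v-u)\le0\qquad\text{for all }v\in B.
\end{equation}
If $\xi\ne0$, the choice $v=\xi/\|\xi\|$ gives $\|\xi\|\le(\xi,u)$, which
forces $u=\xi/\|\xi\|$. Thus \eqref{multiplier} holds in all cases with
$\omega=1+\|\xi\|$.

Write \eqref{vi} for two points $w_1,w_2$, test each inequality with the other
maximizer, and add. As $N$ is monotone, we get
$\|u_1-u_2\|^2\le(w_1-w_2,u_1-u_2)$, so $U$ is Lipschitz. The definition of
$\Psi$ gives
\[
(h,U(w))\le\Psi(w+h)-\Psi(w)\le(h,U(w+h)),\qquad h\in X.
\]
Hence $\Psi$ is $C^1$ with gradient $U$. Finally, by \eqref{multiplier} and
\eqref{N},
\begin{align*}
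2\J_c(w)-(\nabla\J_c(w),w)&=(w,u)-\|u\|^2-2\Phi(u)\\
&=(\omega-1)\|u\|^2+(N(u),u)-2\Phi(u)\ge\omega-1.\qedhere
\end{align*}
\end{proof}

By \eqref{level}, the edge $mc^2$ of the spectral gap corresponds to the level
\[
\beta_c:=\frac{mc^2-1}2.
\]
Below this level, nonzero critical points solve the original problem.

\begin{proposition}\label{prop:solution}
Let $w\ne0$ be a critical point of $\J_c$ with $\J_c(w)<\beta_c$. Then
$u=\D_c^{-1}w$ and $\omega=\omega(w)$ solve \eqref{dirac}, and
\[
mc^2-\Lambda\le\omega\le2\J_c(w)+1,\qquad \|u'\|^2\le3m\Lambda,\qquad
\|u\|_{L^\infty}^2\le M.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dual} we have $u=U(w)\ne0$, $\D_cu=\omega u+N(u)$ and
$1\le\omega\le2\J_c(w)+1<mc^2$. From \eqref{square} and \eqref{N},
\[
m^2c^4\|u\|^2+c^2\|u'\|^2\le(\omega+\Lambda)^2\|u\|^2.
\]
Dropping the derivative gives $\omega\ge mc^2-\Lambda>1$, so $\|u\|=1$ by
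\eqref{multiplier}. Since $\omega<mc^2$ and $\Lambda\le mc^2$, the same
inequality gives
\[
c^2\|u'\|^2\le2mc^2\Lambda+\Lambda^2\le3mc^2\Lambda.
\]
Now \eqref{sup} and \eqref{choice} yield $\|u\|_{L^\infty}^2\le M$. Therefore
$N(u)=a\chi_\K|u|^{p-2}u$.
\end{proof}

It remains to check the hypotheses of Theorem~\ref{thm:smp}.

\begin{lemma}\label{lem:geometry}
We have $\inf_{\|w\|=1}\J_c(w)>0$. If $a\ge a_k$, there is a $k$-dimensional
subspace $W\subset X$ such that
\[
\sup_W\J_c\le\beta_c-\frac{\delta_k}2
\]
and $\J_c(w)\to-\infty$ as $\|w\|\to\infty$ in $W$.
\end{lemma}

\begin{proof}
If $\|w\|=1$, take $u=w/(1+\Lambda)$ in \eqref{dual}. Since
$2\Phi(u)\le\Lambda\|u\|^2$, we find
\[
2\J_c(w)\ge\frac1{1+\Lambda}-\frac1{mc^2}>0.
\]

Let $W$ consist of the spinors $w=\D_c(\varphi,0)^T$, where $\varphi$ is a real
linear combination of $\sin(j\pi x/\ell)$, $1\le j\le k$, on the edge $e_0$ and
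vanishes elsewhere. It has dimension $k$ because $\D_c$ is injective. For such
$w$ we have $(\D_c^{-1}w,w)=mc^2\|\varphi\|^2$ and
$\|\varphi'\|^2\le m\delta_k\|\varphi\|^2$. Hence, by \eqref{square},
\[
(\D_c^{-1}w,w)\ge\frac{\|w\|^2}{mc^2+\delta_k}.
\]
As $\Psi(w)\le\|w\|$, it follows that $\J_c\to-\infty$ at infinity in $W$.

Given $w\in W$, let $u=U(w)$ and $s=\int_{e_0}|u|^2\,dx\in[0,1]$. Since $w$
vanishes outside $e_0$, we have $(w,u)\le\sqrt s\,\|w\|$. Jensen's inequality
on $e_0$ gives $2\Phi(u)\ge\ell F(s/\ell)$. Thus
\[
2\J_c(w)\le2\sqrt s\,\|w\|-\frac{\|w\|^2}{mc^2+\delta_k}-s-\ell F(s/\ell)
\le(mc^2+\delta_k-1)s-\ell F(s/\ell).
\]
The right-hand side increases with $s$, because $F'\le\Lambda<mc^2-1$. We
evaluate it at $s=1$ and use $1/\ell\le M$ and \eqref{ak}:
\[
2\J_c(w)\le2\beta_c+\delta_k-\frac{2a}p\,\ell^{-\frac{p-2}2}
\le2\beta_c-\delta_k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:PS}
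The Palais--Smale condition holds for $\J_c$ at all levels $d<\beta_c$.
\end{lemma}

\begin{proof}
Let $\J_c(w_n)\to d$ and $\nabla\J_c(w_n)\to0$. Put $u_n=U(w_n)$,
$\omega_n=\omega(w_n)$ and $v_n=\D_c^{-1}w_n$, so that $u_n-v_n\to0$ in $X$.
By \eqref{multiplier}, $\|w_n\|\le\omega_n+\Lambda$, and so \eqref{level} gives
\[
1\le\omega_n\le2d+1+o(1)(1+\omega_n).
\]
Hence $(\omega_n)$ and $(w_n)$ are bounded, and along a subsequence
$\omega_n\to\omega\in[1,mc^2)$.

By \eqref{square}, $(v_n)$ is bounded in $H^1$. Along a further subsequence it
converges in $L^2(\K)$, and so does $(u_n)$. By \eqref{N}, $N(u_n)$ converges
in $X$. Therefore
\[
(\D_c-\omega)v_n=(\omega_n-\omega)u_n+\omega(u_n-v_n)+N(u_n)
\]
converges in $X$. Since $(\D_c-\omega)^{-1}$ is bounded, $(v_n)$ converges in
$X$. The same is then true of $u_n$ and of $w_n=\omega_nu_n+N(u_n)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:mult}}]
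By Lemmas~\ref{lem:geometry} and~\ref{lem:PS}, Theorem~\ref{thm:smp} applies
with $\beta=\beta_c$. It gives $k$ distinct pairs $\pm w_1,\dots,\pm w_k$ of
critical points with $0<\J_c(w_j)\le\beta_c-\delta_k/2$. By
Proposition~\ref{prop:solution}, $u_{c,j}:=\D_c^{-1}w_j$ and
$\omega_{c,j}:=\omega(w_j)$ solve \eqref{dirac}, and
\begin{equation}\label{bounds}
\delta_k\le mc^2-\omega_{c,j}\le\Lambda,\qquad
\|u_{c,j}'\|^2\le3m\Lambda,\qquad a|u_{c,j}|^{p-2}\le\Lambda.
\end{equation}
The pairs $\pm u_{c,j}$ are distinct because $\D_c^{-1}$ is injective. Since
they lie in $X$, no two of the $u_{c,j}$ differ by a phase factor.
\end{proof}

\section{Nonrelativistic Limit of the Solutions}\label{sec:limit}

Fix $k$, $a\ge a_k$ and $j\le k$. We omit the index $j$ and write
\[
u_c=(f_c,g_c)^T,\qquad \nu_c:=mc^2-\omega_c,\qquad
V_c:=a\chi_\K|u_c|^{p-2}.
\]
The constants in \eqref{bounds} do not depend on $c$, and they give
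$|V_c-\nu_c|\le\Lambda\le mc^2$. The two rows of the Dirac equation are
\begin{equation}\label{rows}
-icg_c'=(V_c-\nu_c)f_c,\qquad -icf_c'=(2mc^2+V_c-\nu_c)g_c.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:limit}}]
By \eqref{rows} and \eqref{bounds},
\[
\|g_c'\|\le\frac\Lambda c,\qquad
\|g_c\|\le\frac{\|f_c'\|}{mc}\le\frac{\sqrt{3m\Lambda}}{mc}.
\]
Thus $\|g_c\|_{H^1}=\mathcal O(1/c)$. In particular $g_c\to0$ uniformly and
$\|f_c\|\to1$.

The second equation in \eqref{rows} says that $icg_c=b_cf_c'$, where
\[
b_c:=\frac{c^2}{2mc^2+V_c-\nu_c}\longrightarrow\frac1{2m}
\qquad\text{uniformly on }\G.
\]
Multiplying the first equation by a real $\varphi\in H^1_{\mathrm K}(\G)$ and
using \eqref{parts}, we obtain
\begin{equation}\label{weakc}
\int_\G(b_cf_c'\varphi'+\nu_cf_c\varphi)\,dx=\int_\G V_cf_c\varphi\,dx.
\end{equation}
By \eqref{bounds}, any sequence $c\to\infty$ has a subsequence along which
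$\nu_c\to\nu\ge\delta_k$, and $f_c\to f$ weakly in $H^1_{\mathrm K}(\G)$ and
uniformly on $\K$. Then $V_cf_c\to Vf$ in $L^2(\G)$, where
$V:=a\chi_\K|f|^{p-2}$. In the limit, \eqref{weakc} becomes
\begin{equation}\label{weak}
\int_\G\Big(\frac1{2m}f'\varphi'+\nu f\varphi\Big)dx=\int_\G Vf\varphi\,dx.
\end{equation}
This is the weak form of the equation in \eqref{nls} with Kirchhoff conditions.

Finally, subtract \eqref{weak} from \eqref{weakc} and take
$\varphi=\varphi_c:=f_c-f$, which is bounded in $H^1$. This gives
\[
\frac1{2m}\|\varphi_c'\|^2+\nu\|\varphi_c\|^2
=\int_\G\Big[\Big(\frac1{2m}-b_c\Big)f_c'\varphi_c'
+(\nu-\nu_c)f_c\varphi_c+(V_cf_c-Vf)\varphi_c\Big]dx\longrightarrow0.
\]
Since $\nu>0$, we conclude that $f_c\to f$ in $H^1(\G)$, and hence $\|f\|=1$.
The theorem holds with $f_{\infty,j}=f$ and $\nu_j=\nu$.
\end{proof}

\end{document}
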